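\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{When Is Privacy Compatible with Truthfulness?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism for agents who value privacy should be truthful and should reveal little about any one agent. Xiao [ITCS 2013] asked whether these requirements are compatible, and showed that they are for anonymous problems with few types. The other general constructions either maximize welfare using payments or restrict how agents may react to the outcome. We ask whether every strategyproof rule can be approximated by a truthful and differentially private mechanism. Error is the number of reports that must change for the chosen alternative to win. Our contributions are as follows:
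\begin{itemize}
\item {\bf Truthfulness can force disclosure:} We construct a strategyproof rule for $n$ agents, with three alternatives and two types per agent, for which every truthful mechanism with error $o(n)$ is blatantly non-private, even if it uses hidden payments. For all but a vanishing fraction of a group of $\Omega(n)$ agents, a fixed report of the outsiders makes the outcome reveal the agent's type with probability $1-o(1)$. Privacy alone costs only constant error. With two alternatives no conflict arises.
\item {\bf The optimal tradeoff:} For strategyproof rules with three alternatives and $\epsilon\le1$, the worst-case cost of $\epsilon$-differential privacy together with $\eta$-approximate truthfulness is $\Theta(\min\{n,1/\epsilon+1/\eta\})$. This is the same as for arbitrary rules.
\item {\bf Social welfare:} Without payments, truthfulness and privacy can each cost $O(1)$ welfare separately and $\Omega(n)$ together.
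\item {\bf A generic construction for anonymous rules:} If each of the $m$ alternatives is the unique favorite of some type, every anonymous strategyproof rule has a universally truthful, $\epsilon$-differentially private version with error $O(m(m+\log n)/\epsilon)$, however many types there are. The median voter rule shows that error linear in $m$ is necessary.
\end{itemize}
\end{abstract}

\section{Introduction}

The outcome of a mechanism is public and depends on private types, so agents who care about privacy have a reason to misreport. To keep them honest, a designer must control both the usual incentives and the information carried by the outcome.

McSherry and Talwar~\cite{MT07} showed that any insensitive objective over a moderate number of alternatives can be approximately optimized with differential privacy~\cite{DMNS06}, and that privacy makes truthtelling approximately dominant. However, privacy makes every other report approximately dominant too~\cite{NST12}. This led to a search for private mechanisms that are \emph{exactly} truthful.

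Three general constructions came out of this search. Xiao~\cite{Xiao13}, who asked whether privacy is compatible with truthfulness, makes a truthful mechanism private by perturbing the histogram of reports. This needs anonymity and a small type set. Huang and Kannan~\cite{HK12} make the exponential mechanism truthful. This needs payments, and the objective must be social welfare. Nissim, Orlandi, and Smorodinsky~\cite{NOS12}, building on~\cite{NST12}, handle every insensitive objective and also account for the agents' privacy costs. Their mechanism needs the power to restrict the agents' reactions to the outcome.

These results leave a basic question open. Some problems have no good truthful solution, and some have no good private solution. If a problem has both, must it have a single solution that is truthful and private? For insensitive objectives and large populations one might expect so, since a little noise hides each agent and barely affects the objective. We show that the answer is no, already for three alternatives. We also show that the answer is yes for a broad class of anonymous problems, with no bound on the number of types.

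\subsection{Our Contributions}

We fix a strategyproof rule $F$ and charge a mechanism for the number of reports that must change for $F$ to select the mechanism's outcome. Small error in this sense gives small error for every insensitive objective that $F$ optimizes.

\paragraph{Impossibility}
Our main result (Theorem~\ref{thm:main}) is a strategyproof rule with three alternatives and binary types, together with $\Omega(n)$ \emph{target} agents. For each target there is a fixed report of the non-targets with the following property. Under any truthful mechanism with error $E$, an observer who sees only the outcome guesses the target's type with failure probability $O(\frac En\log\frac{en}{E})$, on average over the targets. The observer needs no knowledge of the other targets. The mechanism may be randomized, computationally unbounded, and use arbitrary hidden payments.

It follows that truthful mechanisms with any constant privacy parameter have error $\Omega(n)$, and that randomized response is essentially the best truthful way to make this rule private (Corollary~\ref{cor:tradeoff}). In particular, payments and the existence of a strategyproof optimum cannot replace the restriction of reactions in~\cite{NOS12}. Three alternatives are necessary for such a result (Theorem~\ref{thm:two}). A variant for social welfare (Theorem~\ref{thm:welfare}) shows that the payments in~\cite{HK12} are needed even for problems that need no payments when privacy is ignored.

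The proof does not use the targets' own incentives. The other agents' reports encode a query about the targets. The answers required by accuracy can each be given privately. Truthfulness, however, imposes linear inequalities between the answers to different queries. We arrange these inequalities so that they force accurate answers to queries about single targets.

\paragraph{Construction for Anonymous Rules}
Suppose that $F$ is anonymous and that each of the $m$ alternatives is the unique favorite of some type. We overwrite a few reports with a suitable random collection of these types and call $F$ once (Theorem~\ref{thm:generic}). The error depends on $m$, whereas the error in~\cite{Xiao13} depends on the number of types, which may be exponential in $m$ or infinite. The construction uses neither payments nor restricted reactions. For the median voter rule we show that the optimal error is $\Theta(\min\{n,m/\epsilon\})$ (Theorem~\ref{thm:median}), although privacy alone costs $O(\log m/\epsilon)$. Thus the conflict appears in a classical setting as well as in the rules that we build for the purpose.

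\subsection{Other Related Work}

Chen, Chong, Kash, Moran, and Vadhan~\cite{CCKMV13} give privacy-aware mechanisms for two-candidate elections, the median, and a variant of VCG. Our generic construction takes the idea of fictitious agents from~\cite{Xiao13,CCKMV13}, and the method of proving privacy by shifting the noise toward the winner from~\cite{CCKMV13}. The new ingredient is an exchange argument that works for every rule in our class. Other works relax the solution concept or the privacy notion~\cite{LL12,KPRU14}; see~\cite{PR13} for a survey. Recent papers study the margins needed by private voting rules~\cite{HMSV26} and tradeoffs among privacy, welfare, and fairness in facility location~\cite{FGTV26}. We know of no earlier lower bound for problems in which truthfulness and privacy are each attainable separately.

Our error measure follows Birrell and Pass~\cite{BP11}, and the form of our attack follows the reconstruction attacks of Dinur and Nissim~\cite{DN03}. Using concentrators to keep the errors of approximate linear identities from accumulating is an idea of Kalton and Roberts~\cite{KR83}. The lower bound for the median uses invariance arguments in the style of Gibbard~\cite{Gib77}.

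\section{Preliminaries}

Agent $i\in[n]$ has a type set $T_i$, and $S$ is a finite set of $m\ge2$ alternatives. We write $\dist$ for Hamming distance, and call profiles at distance one \emph{neighboring}. A mechanism maps each profile $t$ to a distribution $M(t)$ over $S$. A function $f(t,s)$ has \emph{sensitivity} $\Delta$ if, for each $s$, its values on neighboring profiles differ by at most $\Delta$.

\begin{definition}[Differential Privacy~\cite{DMNS06,DKMMN06}]
A mechanism $M$ is $(\epsilon,\delta)$-private if $M(t)(S')\le e^\epsilon M(t')(S')+\delta$ for all neighboring $t,t'$ and all $S'\subseteq S$. It is $\epsilon$-private if this holds with $\delta=0$.
\end{definition}

The next two lemmas are standard. Their proofs appear in Appendix~\ref{app}.

\begin{lemma}\label{lem:guess}
If $M$ is $(\epsilon,\delta)$-private, $t,t'$ are neighboring, and $S'\subseteq S$, then
$$M(t)(S')+M(t')(S\setminus S')\ge \frac{2(1-\delta)}{1+e^\epsilon}.$$
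\end{lemma}

\begin{lemma}[\cite{MT07}]\label{lem:exp}
Let $f$ have sensitivity $1$. The exponential mechanism, given by $M(t)(s)\propto e^{\epsilon f(t,s)/2}$, is $\epsilon$-private. If $S'$ contains a maximizer of $f(t,\cdot)$, then conditioned on $s\in S'$ the expectation of $\max_{s'}f(t,s')-f(t,s)$ is at most $2\ln|S'|/\epsilon$.
\end{lemma}

We also use two classical constructions.

\begin{fact}[Superconcentrators~\cite{Val76,GG81}]\label{fact:sc}
For every $k$ one can construct in polynomial time a directed acyclic graph with $O(k)$ vertices and edges, with $k$ designated sources (inputs) and $k$ other designated sinks (outputs), such that for every $d$, any $d$ inputs are joined to any $d$ outputs by $d$ vertex-disjoint paths.
\end{fact}

\begin{fact}[Good codes~\cite{Jus72}]\label{fact:code}
There is $\kappa>0$ such that for all large $L$, with $r=\lfloor\kappa L\rfloor$, some binary code of length $L$ has $2^r$ words and minimum distance greater than $12r$. Encoding, and decoding from $6r$ errors, take polynomial time.
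\end{fact}

\section{The Model}

\paragraph{The Mechanism}
Agent $i$ has a utility function $u_i:T_i\times S\to[-1,1]$. Only the chosen alternative is published. A mechanism is \emph{$\eta$-truthful with payments} if there are real-valued functions $\pi_i$ such that for all $i$, $t$, and $t'=(t_i',t_{-i})$,
$$\Ex_{s\sim M(t)}[u_i(t_i,s)]-\pi_i(t)\ \ge\ \Ex_{s\sim M(t')}[u_i(t_i,s)]-\pi_i(t')-\eta.$$
We omit $\eta$ when it is zero, and say \emph{without payments} when all $\pi_i$ are zero. A deterministic mechanism that is truthful without payments is \emph{strategyproof}. A lottery over strategyproof mechanisms is \emph{universally truthful}. By the revelation principle, our lower bounds also cover indirect mechanisms played in dominant strategies.

\paragraph{The Objective Function}
A \emph{rule} is a deterministic mechanism $F$ whose range is all of $S$. Let
$$\loss_F(t,s)=\min\{\dist(t,t'):F(t')=s\}.$$
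The \emph{error} of $M$ with respect to $F$ is $\max_t\Ex_{s\sim M(t)}[\loss_F(t,s)]$, which is at most $n$.

This measure captures approximate implementation of insensitive objectives. In one direction, $n-\loss_F$ has sensitivity $1$ and is maximized exactly by $F$. In the other, let $F$ maximize an objective $f$ of sensitivity $\Delta$. Comparing $t$ with the nearest profile at which $s$ wins gives $f(t,s)\ge\max_{s'}f(t,s')-2\Delta\,\loss_F(t,s)$.

By Lemma~\ref{lem:exp}, every rule has an $\epsilon$-private approximation with error $2\ln m/\epsilon$. By Lemma~\ref{lem:guess}, applied to neighbors with different winners, every $(1,\frac12)$-private mechanism has error $\Omega(1)$. For $\epsilon\le1$, every $\epsilon$-private mechanism is $4\epsilon$-truthful without payments, because $u_i+1\in[0,2]$ and $e^\epsilon-1\le2\epsilon$.

\paragraph{Privacy-Aware Agents}
In~\cite{NOS12}, an agent with privacy valuation $v_i$ suffers an information cost of at most $v_i\epsilon$ from an $\epsilon$-private mechanism. A privacy-aware mechanism is required to be private, and to be truthful for all agents whose valuations are below a threshold. Fixing all $v_i=0$ leaves a mechanism that is private and truthful in the above sense. Our lower bounds therefore apply to privacy-aware mechanisms.

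\subsection{Warmup: Two Alternatives}

\begin{theorem}\label{thm:two}
Let $F$ be a strategyproof rule with $S=\{0,1\}$ and arbitrary type sets. The exponential mechanism for $-\loss_F$ is $\epsilon$-private, is truthful without payments, and has error at most $2\ln2/\epsilon$.
\end{theorem}
\begin{proof}
Only truthfulness needs proof. By symmetry, suppose that type $t_i$ strictly prefers $1$, and let $t'=(t_i',t_{-i})$. By strategyproofness, $F(y)=1$ implies $F(t_i,y_{-i})=1$. Hence $\loss_F(t,1)\le\loss_F(t',1)$.

Now let $y$ be nearest to $t$ among the profiles with $F(y)=0$. If $y_i=t_i$, the same implication gives $F(t_i',y_{-i})=0$. If $y_i\ne t_i$, then $\dist(t',y)\le\dist(t,y)$. In both cases $\loss_F(t',0)\le\loss_F(t,0)$. Thus $M(t)(1)\ge M(t')(1)$.
\end{proof}

\section{A Generic Construction for Anonymous Rules}

In this section all agents share a type set $T$, possibly infinite, and a utility function. The rule $F$ is strategyproof and \emph{anonymous}, that is, invariant under permutations of the reports. We assume that the domain is \emph{minimally rich}: each $s\in S$ is the unique best alternative of some type $\tau_s$. Strategyproofness for this type gives
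\begin{equation}\label{eq:champion}
F(t)=s\quad\Longrightarrow\quad F(\tau_s,t_{-i})=s.
\end{equation}

\subsection{The Construction}

For $\epsilon\in(0,1]$, let $h=\lceil(m+\ln(nm/\epsilon))/\epsilon\rceil$ and $K=2mh$. If $K\ge n$, the mechanism $M$ outputs a fixed alternative. Otherwise it runs $M_1$ with probability $1-1/n$ and $M_2$ with probability $1/n$:
\begin{description}
\item[Mechanism $M_1$] Draw a vector $c=(c_s)_{s\in S}$ of nonnegative integers with sum $K$, with probability proportional to $\exp(\epsilon\min_sc_s)$. Replace the first $K$ reports by $c_s$ copies of $\tau_s$ for each $s$. Output the value of $F$ on the resulting profile, denoted $F[t,c]$.
\item[Mechanism $M_2$] Output a uniformly random alternative.
\end{description}

The first claim shows that one small change of $c$ cancels any change of an agent's report. Let $e_s$ be the unit vector at $s$ and $\mathbf 1$ the all-ones vector.

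\begin{claim}\label{clm:exchange}
Let $t,t'$ differ only in an agent $i>K$. If $F[t,c]=s$ and $c\ge\mathbf 1$, then $F[t',c']=s$ for $c'=c-\mathbf 1+me_s$.
\end{claim}
\begin{proof}
Let $s'=F[t',c']$. By~\eqref{eq:champion}, replacing $t_i'$ by $\tau_{s'}$ preserves the outcome $s'$. Agents $1,\dots,K$ and $i$ then report the types $(\tau_x)_{x\in S}$ with multiplicities $c'+e_{s'}$.

Now start from the profile defining $F[t,c]$. Replace $t_i$ by $\tau_s$, and for each $x\ne s'$ replace one fictitious copy of $\tau_x$ by $\tau_s$. By~\eqref{eq:champion}, the outcome remains $s$. The same agents now report these types with multiplicities $c-\mathbf 1+e_{s'}+me_s=c'+e_{s'}$. By anonymity, $s=s'$.
\end{proof}

\begin{claim}\label{clm:private}
$M$ is $\epsilon$-private.
\end{claim}
\begin{proof}
Assume $K<n$. There are $\binom{K+m-1}{m-1}$ vectors $c$, and those with a zero entry have weight $1$. The number with all entries at least $h$ is $\binom{K/2+m-1}{m-1}\ge2^{-m}\binom{K+m-1}{m-1}$, and these have weight at least $e^{\epsilon h}$. So $c$ has a zero entry with probability at most $2^me^{-\epsilon h}\le\epsilon/(nm)$.

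For fixed $s$, the map $c\mapsto c'$ is injective and lowers the minimum entry by at most one. The first $K$ reports are ignored, so Claim~\ref{clm:exchange} gives
$$M_1(t)(s)\le e^\epsilon M_1(t')(s)+\frac{\epsilon}{nm}$$
for all neighboring $t,t'$. Hence $M(t)(s)\le e^\epsilon(1-\frac1n)M_1(t')(s)+\frac{1+\epsilon}{nm}\le e^\epsilon M(t')(s)$.
\end{proof}

For each value of its coins, $M$ is either constant or equal to $F$ with some reports fixed, and so is strategyproof. The loss is at most $K$ under $M_1$ and at most $n$ under $M_2$, so the error is at most $\min\{n,K+1\}$. We obtain:

\begin{theorem}\label{thm:generic}
For every anonymous strategyproof rule on a minimally rich domain and every $\epsilon\in(0,1]$, there is a universally truthful, $\epsilon$-private mechanism with error $O(m(m+\ln n)/\epsilon)$. It calls the rule at most once.
\end{theorem}

\begin{note}
The mechanism also tolerates privacy costs in the per-outcome model of~\cite{CCKMV13}, by the argument given there. Suppose that an agent's report affects her information cost only through the outcome, that this cost lies in $[0,v_i\epsilon]$, and that her utilities for distinct alternatives differ by at least $g\in(0,1]$. For fixed coins, a lie either changes nothing, or loses at least $g$ and saves at most $v_i\epsilon$. If at most $n^\alpha$ agents have $v_i>n^\alpha$, as assumed in~\cite{NOS12}, take $\epsilon=gn^{-\alpha}$. Truthtelling is then dominant for all other agents, and the error is $O(m(m+\ln n)n^\alpha/g)$.
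\end{note}

\subsection{Example: The Median Voter Rule}

\begin{example}[Single-Peaked Preferences]
Let $S=[m]$ and let $n$ be odd. A type is a strict ranking of $S$ in which alternatives get worse as one moves away from the peak in either direction. The rule selects the median peak. As usual for rankings, a randomized mechanism is \emph{ordinally truthful} if it is truthful without payments for all utility functions consistent with the rankings. Universally truthful mechanisms have this property.
\end{example}

The median rule satisfies the hypotheses of Theorem~\ref{thm:generic}. The next result shows that the dependence on $m$ in that theorem cannot be sublinear. We do not know whether it must be quadratic.

\begin{theorem}\label{thm:median}
For $0<\epsilon\le1$ and $\delta\le1/(4n)$, the least error of an ordinally truthful, $(\epsilon,\delta)$-private mechanism with respect to the median rule is $\Theta(\min\{n,m/\epsilon\})$.
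\end{theorem}
\begin{proof}
The mechanism of~\cite{CCKMV13} gives the upper bound; see Appendix~\ref{app}. For the lower bound, let $M$ have error $E$, and let $N$ be the largest positive odd integer not exceeding $\min\{n,(m-1)/(8\epsilon)\}$. If there is none, the bound $E=\Omega(1)$ suffices.

Fix $(n-N)/2$ agents at peak $1$ and the same number at peak $m$. If the $N$ free agents all have peak $x$, every other alternative has loss at least $N/2$. So $M$ then outputs $x$ with probability at least $1-\beta$, where $\beta=2E/N$.

Consider the rankings
$$\sL_x:\ x,x-1,\dots,1,x+1,\dots,m\qquad\text{and}\qquad \sR_x:\ x,x+1,\dots,m,x-1,\dots,1.$$
A truthful report maximizes the probability of each initial segment of the agent's ranking. Switching between two rankings therefore preserves the probability of any set that is an initial segment of both. In particular:
\begin{enumerate}
\item[(a)] switching between $\sL_1$ and $\sL_x$ preserves the probability of $\{s>x\}$;
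\item[(b)] switching between $\sR_m$ and $\sR_x$ preserves the probability of $\{s<x\}$;
\item[(c)] switching between $\sL_x$ and $\sR_x$ preserves the probability of $x$.
\end{enumerate}
Let $P_j$ be the outcome distribution when the first $j$ free agents report $\sR_m$ and the others report $\sL_1$. For $j<N$, let $P_j^\tau$ be the distribution when free agent $j+1$ reports $\tau$ instead. Fix $x\ge2$. By (c) we may define
$$D_j=P_j^{\sL_x}(s<x)-P_j^{\sR_x}(s<x)=P_j^{\sR_x}(s>x)-P_j^{\sL_x}(s>x).$$
By (a) and (b),
\begin{equation}\label{eq:median}
P_j^{\sL_x}(x)-P_j(x)=P_j(s<x)-P_{j+1}(s<x)-D_j.
\end{equation}

The two expressions for $D_j$ agree whatever the other agents report. The first is unchanged when another free agent switches from $\sR_m$ to $\sR_x$, and the second when one switches from $\sL_1$ to $\sL_x$. After all these switches, $\sum_jD_j$ telescopes. It equals the probability of $\{s<x\}$ when all free agents report $\sL_x$, minus this probability when they all report $\sR_x$. Hence $\sum_jD_j\le\beta$.

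Since $P_0(s<x)\ge1-\beta$ and $P_N(s<x)\le\beta$, the sum of~\eqref{eq:median} over $j$ is at least $1-3\beta$. By privacy, the left side of~\eqref{eq:median} is at most $2\epsilon P_j(x)+\delta$. Summing over $j$ and over $x\ge2$ gives
$$(m-1)(1-3\beta)\le2\epsilon N+(m-1)N\delta\le(m-1)/2.$$
Thus $\beta\ge1/6$ and $E\ge N/12$.
\end{proof}

\section{Strategyproof Rules That Cannot Be Made Private}

We now drop the symmetry between agents. The preferences remain very simple.

\begin{example}[Four Towns]\label{ex:towns}
Each agent lives in one of four towns, and residence is public. One town in $S=[m]$, where $m\in\{3,4\}$, is to host a facility. An agent is either for ($t_i=1$) or against ($t_i=0$) having it in her own town. A resident of town $j$ has utility $2t_i-1$ if $s=j$, and $0$ otherwise. When $m=3$, the residents of town $4$ have no stake in the outcome. When $m=4$, every agent's two types have opposite preferences.
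\end{example}

A rule is strategyproof if changing a resident's report from $0$ to $1$ never takes the facility away from her town. Conversely, let $M$ be $\eta$-truthful with payments. Adding the incentive constraints of the two types of a resident $i$ of town $j\le3$ cancels the payments and gives
\begin{equation}\label{eq:mono}
M(0,t_{-i})(j)\le M(1,t_{-i})(j)+\eta.
\end{equation}

We first treat each of the towns $1,2,3$ as a single player who sends a message, and show that monotone rules on messages can enforce linear constraints. We then choose the constraints. Finally we encode the messages by binary reports. Arithmetic on the towns $1,2,3$ is modulo $3$.

\subsection{From Formulas to Monotone Rules}

\begin{definition}\label{def:formula}
A \emph{formula} consists of variables, each assigned to one of the towns $1,2,3$, and of clauses, each of kind A or B and containing one variable from each town. We require that two clauses share at most one variable, and that any three variables which pairwise share a clause themselves form a clause. A \emph{solution} is a $0/1$ assignment $b$ under which every clause contains exactly one $1$.
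\end{definition}

A \emph{message} of town $j$ is $\bot$, $\top$, or a pair $(x,\ell)$. Here $x$ is a variable of town $j$, called the \emph{name}, and $\ell\in\{0,1,2\}$ is the \emph{level}. Messages are partially ordered by
$$\bot<(x,0)<(x,1)<(x,2)<\top.$$
Given a solution $b$, we define a winning town $G_b(\mu)$ for each triple $\mu=(\mu_1,\mu_2,\mu_3)$ of messages by the first case that applies.
\begin{enumerate}
\item If some message is $\bot$, the first town not sending $\bot$ wins. If there is none, town $1$ wins.
\item If all messages are $\top$, town $1$ wins.
\item If town $j$ sends $(x,\ell)$ and the others send $\top$, then town $j+1$ wins if $\ell=1$, or if $\ell=0$ and $b_x=1$. Otherwise town $j+2$ wins.
\item If two of the names sent share no clause, the winner is the first town $j$ such that the other two towns send names sharing no clause.
\item Otherwise two or three names are sent, and by Definition~\ref{def:formula} they lie in a unique clause. Suppose that the variable of this clause with value $1$ belongs to town $1$. Writing only levels, with $*$ for any of $0,1,2$, the winner is as follows:
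\begin{center}
\begin{tabular}{c|l|l}
Kind & Three names & Two names: the town sending $\top$, except that\\ \hline
A & $3$ if $\ell_1=2$; else $2$ & $(0,*,\top)\mapsto2$,\ \ $(\top,*,2)\mapsto2$,\ \ $(2,\top,*)\mapsto3$\\
B & $2$ if $\ell_3=0$; else $3$ if $\ell_2=2$; else $1$ & $(*,0,\top)\mapsto1$,\ \ $(\top,*,0)\mapsto2$,\ \ $(*,\top,1)\mapsto1$
\end{tabular}
\end{center}
If the variable with value $1$ belongs to town $1+c$, \emph{rotate} the table by adding $c$ to every town index, both in the positions and in the winners.
\end{enumerate}

\begin{claim}\label{clm:monotone}
If $G_b(\mu)=j$, then town $j$ still wins after its message is raised.
\end{claim}
\begin{proof}
In case 1, either all messages are $\bot$ and town $1$ wins whatever it sends, or raising the winner's message leaves the set of towns sending $\bot$ unchanged. In cases 2 and 3 the winner already sends $\top$. In case 4, raising a level changes nothing. Raising $\mu_j$ to $\top$ leaves just the two names that share no clause, so $j$ still wins.

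In case 5 it suffices to check the displayed table, since case 3 is invariant under rotation. Suppose that three names are sent. Each winning condition is preserved when the winner's level increases. Raising the winner's message to $\top$ gives $(2,*,\top)$ or $(\ell_1,\top,*)$ with $\ell_1<2$ in kind A. It gives $(*,\top,0)$, $(*,2,\top)$, or $(\top,\ell_2,\ell_3)$ with $\ell_3>0$ in kind B. None of these is an exception, so the same town wins.

Suppose that two names are sent. Only the exceptions need checking. In each of them the winner occupies the position marked $*$, so it remains to raise that message to $\top$. The clause's variables have values $1,0,0$, so case 3 gives
\begin{align*}
\text{A:}\quad&(0,\top,\top)\mapsto2,&&(\top,\top,2)\mapsto2,&&(2,\top,\top)\mapsto3,\\
\text{B:}\quad&(\top,0,\top)\mapsto1,&&(\top,\top,0)\mapsto2,&&(\top,\top,1)\mapsto1.
\end{align*}
These agree with the six exceptions.
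\end{proof}

The \emph{probe} of a variable $x$ of town $j$ is the triple in which town $j$ sends $(x,0)$ and the others send $\top$. At the probe, town $j+1$ wins exactly when $b_x=1$.

We next show that any nearly monotone randomized rule whose winners resemble those of the rules $G_b$ yields an approximate fractional solution. Fix a family $\mathcal B$ of solutions and let $\Gamma(\mu)=\{G_b(\mu):b\in\mathcal B\}$. A variable is \emph{null} if it is $0$ in every $b\in\mathcal B$.

\begin{definition}
Let $p$ assign nonnegative numbers $p_1(\mu),p_2(\mu),p_3(\mu)$, of sum at most $1$, to each triple $\mu$ not containing $\bot$. We call $p$ \emph{$\theta$-consistent} if
\begin{enumerate}
\item[(i)] $p_j(\mu)\le p_j(\mu')+\theta$ whenever $\mu'$ is obtained from $\mu$ by raising $\mu_j$, and
\item[(ii)] $\sum_{j\in\Gamma(\mu)}p_j(\mu)\ge1-\theta$ for every $\mu$.
\end{enumerate}
For a variable $x$ of town $j$, let $q(x)$ be the value of $p_{j+1}$ at the probe of $x$.
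\end{definition}

\begin{claim}\label{clm:clauses}
Let $p$ be $\theta$-consistent. The sum of $q$ over a clause is at least $1-13\theta$ for kind A, and at most $1+18\theta$ for kind B. For null $x$ we have $q(x)\le\theta$.
\end{claim}
\begin{proof}
The last statement is (ii) at the probe of $x$. Fix a clause $\{x_1,x_2,x_3\}$ with $x_j$ in town $j$, and write only levels. Let $y\lesssim y'$ mean $y\le y'+\theta$.

\paragraph{Kind A}
We have $3\notin\Gamma(0,2,\top)$. To check this for all three rotations of the table, we may rotate the triple and the excluded town instead. The triples $(0,2,\top)$, $(\top,0,2)$, $(2,\top,0)$ have winners $2,2,3$, which differ from $3,1,2$ respectively. By (i) and (ii),
$$p_3(2,2,2)\lesssim p_3(2,2,\top)\le1-p_1(2,2,\top)\lesssim1-p_1(0,2,\top)\lesssim p_2(0,2,\top)\lesssim p_2(0,\top,\top)=q(x_1).$$
Adding the three rotations of this chain gives $\sum_jq(x_j)\ge\sum_jp_j(2,2,2)-12\theta\ge1-13\theta$.

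\paragraph{Kind B}
We have $2\notin\Gamma(0,\top,1)$, because $(0,\top,1)$, $(1,0,\top)$, $(\top,1,0)$ have winners $1,1,2$, which differ from $2,3,1$ respectively. We also have $1\notin\Gamma(2,2,1)$, because $(2,2,1)$, $(1,2,2)$, $(2,1,2)$ have winners $3,3,1$, which differ from $1,2,3$ respectively. Hence
\begin{align*}
q(x_1)&\le1-p_3(0,\top,\top)\lesssim1-p_3(0,\top,1)\lesssim p_1(0,\top,1)\lesssim p_1(2,\top,1)\\
&\le1-p_2(2,\top,1)\lesssim1-p_2(2,2,1)\lesssim p_3(2,2,1)\lesssim p_3(2,2,2).
\end{align*}
Adding the three rotations gives $\sum_jq(x_j)\le1+18\theta$.
\end{proof}

\subsection{A Formula That Counts Disagreements}\label{sec:count}

Let $a\in\{0,1\}^k$ denote the types of the targets. We build a formula and a family $\mathcal B=\{b^a\}$ of solutions, one for each $a$. For every $z\in\{0,1\}^k$, the formula will express $\dist(a,z)$ in unary using only $O(k)$ clauses. Most unary digits are unaffected by small changes of $a$, so an accurate mechanism has to get them right.

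\paragraph{The Equations}
For each $i\in[k]$, take variables $X_{i,0},X_{i,1}$ and the equation $X_{i,0}+X_{i,1}=1$. For each $z$, take a separate copy of the graph of Fact~\ref{fact:sc}. Attach a dangling outgoing edge $o_{z,d}$ to its $d$th output, for each $d\in[k]$. Treat every edge as a variable, and add a variable $I_v$ for every vertex $v$ that is not an input. Impose
$$X_{i,z_i}+\sum_{e\text{ leaving input }i}e=1,\qquad I_v+\sum_{e\text{ leaving }v}e=1,\qquad I_v+\sum_{e\text{ entering }v}e=1.$$
The equations for one $z$ have $O(k)$ terms in total. Adding those of the first two forms and subtracting those of the third gives
\begin{equation}\label{eq:count}
\sum_{i=1}^k(1-X_{i,z_i})=\sum_{d=1}^ko_{z,d}.
\end{equation}

In $b^a$, set $X_{i,c}=1$ exactly when $a_i=c$. In the copy for $z$, join the inputs $\{i:a_i\ne z_i\}$ to the first $\dist(a,z)$ outputs by vertex-disjoint paths, extended along the dangling edges. Set $e=1$ exactly for the used edges and $I_v=1$ exactly for the unused vertices. All equations hold, and
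\begin{equation}\label{eq:unary}
b^a(o_{z,d})=1\quad\Longleftrightarrow\quad\dist(a,z)\ge d.
\end{equation}

\paragraph{The Clauses}
We turn the equations into a formula in two steps. Each symbol $\mathbf 0$ below stands for a fresh variable that is set to $0$ in every $b^a$.

First, replace each equation $x_1+\dots+x_H=1$ by the three-term equations
$$y_{h-1}+x_h+\bar y_h=1,\qquad y_h+\bar y_h+\mathbf 0=1\qquad(h=1,\dots,H).$$
The new variables are set to $y_h=x_1+\dots+x_h$ and $\bar y_h=1-y_h$, so $y_0$ and $\bar y_H$ are null. Assign all variables created so far to town $1$.

Second, consider a three-term equation $x_1+x_2+x_3=1$. For each $j$, create a variable $x_j'$ in town $j$ and a variable $\bar x_j$ in a town outside $\{1,j\}$, set to $x_j$ and $1-x_j$ respectively. Add the clauses
$$\{x_1',x_2',x_3'\}\text{ of kind A},\qquad\{x_j,\bar x_j,\mathbf 0\}\text{ of kind A},\qquad\{\bar x_j,x_j',\mathbf 0\}\text{ of kind B}\qquad(j=1,2,3),$$
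placing each $\mathbf 0$ in the town missing from its clause. Then repeat this step for the same equation, with fresh variables and with the kinds A and B exchanged.

These clauses satisfy Definition~\ref{def:formula}. No two of them share two variables. To check the second requirement, join two variables when they share a clause. A variable $\mathbf 0$ of the second step has only two neighbors, so its only triangle is its clause. After these variables are deleted, each $\bar x_j$ has only the nonadjacent neighbors $x_j$ and $x_j'$. After the $\bar x_j$ are deleted too, the only edges left are those of the disjoint clauses $\{x_1',x_2',x_3'\}$.

The formula has $O(k2^k)$ variables, and each $b^a$ is a solution. We write $G_a$ for $G_{b^a}$.

\begin{claim}\label{clm:count}
If $p$ is $\theta$-consistent, then for every $z\in\{0,1\}^k$,
$$\sum_{i=1}^k|q(X_{i,1})-z_i|\le\sum_{d=1}^kq(o_{z,d})+O(k\theta).$$
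\end{claim}
\begin{proof}
Consider a three-term equation. By Claim~\ref{clm:clauses}, its first set of clauses gives
$$q(x_j)\ge1-q(\bar x_j)-O(\theta)\ge q(x_j')-O(\theta),$$
and hence $\sum_jq(x_j)\ge1-O(\theta)$. The second set gives $\sum_jq(x_j)\le1+O(\theta)$ in the same way.

Thus $q$ satisfies every three-term equation up to $O(\theta)$. Null variables have value at most $\theta$, so by telescoping $q$ satisfies each original equation with $H$ terms up to $O(H\theta)$. It therefore satisfies~\eqref{eq:count} up to $O(k\theta)$. Finally, the equation $X_{i,0}+X_{i,1}=1$ gives $|q(X_{i,1})-z_i|\le1-q(X_{i,z_i})+O(\theta)$.
\end{proof}

\subsection{The Construction}\label{sec:rule}

Let $n$ be large, let $L=\lfloor n/20\rfloor$, take $r$ from Fact~\ref{fact:code}, and put $k=\lfloor r/2\rfloor$. Note that $12r<L$. The formula has at most $2^r$ variables, so we can give each its own codeword. Let $Z_x\subseteq[2L]$ be the support of the codeword of $x$ concatenated with its complement. Then $|Z_x|=L$, and $|Z_x\triangle Z_y|>24r$ for $x\ne y$.

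Each of the towns $1,2,3$ has $4L$ residents, split into a \emph{name block} and a \emph{level block} of size $2L$ each. All other agents live in town $4$, and $k$ of them are the targets.

Each block elects a \emph{label}. A label $\lambda$ has a set $Z_\lambda$ of residents and a price, as follows, where $x$ ranges over the variables of the town:
\begin{center}
\begin{tabular}{l|ccc|ccc}
&\multicolumn{3}{c|}{Name block}&\multicolumn{3}{c}{Level block}\\
Label&$\top$&$x$&$\bot$&$2$&$1$&$0$\\ \hline
Set&$\emptyset$&$Z_x$&$[2L]$&$\emptyset$&$[L]$&$[2L]$\\
Price&$0$&$L-3r$&$L$&$0$&$L/2$&$L$
\end{tabular}
\end{center}
Let $Z$ be the set of residents of the block who report $0$. The \emph{score} of $\lambda$ is $|Z\cap Z_\lambda|$ minus its price. The highest score wins, with ties broken in a fixed order. A town's message is $\bot$ or $\top$ if its name block elects that label. Otherwise it is the pair of elected labels.

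The rule $F$ outputs $G_a(\mu)$, where $\mu$ is the triple of messages and $a$ is the vector of the targets' reports. For $m=4$ there is one exception: $F$ outputs $4$ if all three messages are $\bot$ and a majority of town $4$ reports $1$. In both versions $F$ is onto.

\begin{claim}\label{clm:sp}
$F$ is strategyproof.
\end{claim}
\begin{proof}
Let a resident of town $j\le3$ change her report from $0$ to $1$. The labels whose sets contain her lose one point, and the others are unaffected. So the elected label can only move from one containing her to one not containing her. In a level block this raises the level. In a name block it excludes moving from $\top$ or to $\bot$.

A name $x$ can win only if it scores at least as much as $\top$ and $\bot$. This means that $|Z_x\setminus Z|\le3r$ and $|Z\setminus Z_x|\le3r$, and hence $|Z\triangle Z_x|\le6r$. One report therefore cannot change one winning name into another.

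Thus the message of town $j$ weakly rises, and by Claim~\ref{clm:monotone} the town does not lose the facility. The exception for $m=4$ preserves this, since a rising message cannot create the triple $(\bot,\bot,\bot)$. Residents of town $4$ affect whether $4$ is chosen only through the majority vote.
\end{proof}

For a triple $\mu$ without $\bot$, define the profile $t(\mu,a)$ as follows. The targets report $a$ and the other residents of town $4$ report $0$. A town with message $\top$ reports all ones. A town with message $(x,\ell)$ has zero sets $Z_x$ and $Z_\ell$ in its two blocks. These profiles have two properties:
\begin{enumerate}
\item[(P1)] Raising $\mu_j$ only changes reports in town $j$ from $0$ to $1$.
\item[(P2)] In each block the intended label leads all others by at least $3r$.
\end{enumerate}
For (P2), when $Z=Z_x$ the label $x$ scores $3r$ and all others score at most $0$. In the remaining cases the lead is at least $L/2$.

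\begin{claim}\label{clm:consistent}
Let $M$ be $\eta$-truthful with payments and have error $E$. Fix $a$, and let $p_j(\mu)=M(t(\mu,a))(j)$. Then $p$ is $(E/r+\eta n)$-consistent, and $q(o_{a,d})\le E/d$ for every $d\in[k]$.
\end{claim}
\begin{proof}
Property (i) follows from (P1) and at most $n$ applications of~\eqref{eq:mono}. By (P2), every profile within distance $r$ of $t(\mu,a)$ has messages $\mu$, so its winner lies in $\Gamma(\mu)$. Every alternative outside $\Gamma(\mu)$ thus has loss greater than $r$, and Markov's inequality gives (ii).

Now let $\mu$ be the probe of $o_{a,d}$, which is a variable of town $1$. By~\eqref{eq:unary}, making town $2$ win requires changing a message or changing the reports of at least $d$ targets. Since $d\le k\le r$, alternative $2$ has loss at least $d$. Its probability is therefore at most $E/d$.
\end{proof}

Let $\phi(x)=x\ln(e/x)$, with $\phi(0)=0$. This function is increasing on $[0,1]$, and
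\begin{equation}\label{eq:harmonic}
\sum_{d=1}^k\min\{1,E/d\}\le\int_0^n\min\{1,E/x\}\,dx=n\,\phi(E/n).
\end{equation}
Let $w^i$ be the reports of the non-targets in $t(\mu,a)$ when $\mu$ is the probe of $X_{i,1}$. These reports do not depend on $a$, and $q(X_{i,1})=M(a,w^i)(2)$. We apply Claim~\ref{clm:count} with $z=a$, use Claim~\ref{clm:consistent} and~\eqref{eq:harmonic}, and recall that $k,r=\Omega(n)$. This proves our main result.

\begin{theorem}\label{thm:main}
There are constants $C$ and $n_0$ such that the following holds for all $n\ge n_0$ and $m\in\{3,4\}$. In an $n$-agent instance of Example~\ref{ex:towns} there are a strategyproof rule $F$, a set of $k\ge n/C$ targets, and report vectors $w^1,\dots,w^k$ of the other agents, such that every mechanism $M$ that is $\eta$-truthful with payments and has error $E$ with respect to $F$ satisfies
$$\frac1k\sum_{i=1}^k\bigl|M(a,w^i)(2)-a_i\bigr|\ \le\ C\bigl(\phi(E/n)+\eta n\bigr)\qquad\text{for every }a\in\{0,1\}^k.$$
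\end{theorem}

The $i$th summand is the failure probability of an observer who guesses $a_i=1$ exactly when town $2$ wins. For a truthful mechanism with error $o(n)$, the average failure probability tends to zero. By Facts~\ref{fact:sc} and~\ref{fact:code}, $F$ is computable in polynomial time: one decodes at most three names and computes the relevant paths by maximum flow.

\begin{corollary}\label{cor:tradeoff}
Let $n\ge n_0$.
\begin{enumerate}
\item For the rule $F$ and every $\epsilon>0$, every $(\epsilon,\frac12)$-private mechanism that is truthful with payments has error $\Omega(ne^{-\epsilon}/(1+\epsilon))$. Applying $F$ to randomized responses is $\epsilon$-private, is universally truthful, and has error at most $n/(1+e^\epsilon)$.
\item Let $0<\epsilon\le1$ and $\eta\ge0$. In the worst case over strategyproof rules with $n$ agents and three alternatives, the least error of an $\epsilon$-private, $\eta$-truthful mechanism is $\Theta(\min\{n,1/\epsilon+1/\eta\})$, with or without payments. Here $1/0=\infty$.
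\end{enumerate}
\end{corollary}
\begin{proof}
Average the inequality of Theorem~\ref{thm:main} over $a$. In the $i$th summand, pair the vectors that differ only in coordinate $i$. For an $(\epsilon,\delta)$-private mechanism, Lemma~\ref{lem:guess} gives
\begin{equation}\label{eq:dp}
\frac{1-\delta}{1+e^\epsilon}\le C\bigl(\phi(E/n)+\eta n\bigr).
\end{equation}
The lower bound in part 1 follows, since $\phi(x)\ge y$ implies $x=\Omega(y/\ln(e/y))$. Randomized response~\cite{War65} replaces each report, independently with probability $2/(1+e^\epsilon)$, by a uniform bit. This is $\epsilon$-private and changes $n/(1+e^\epsilon)$ reports in expectation. For fixed coins it only fixes some reports, so it preserves strategyproofness.

For the upper bound in part 2, use a constant mechanism or the exponential mechanism with parameter $\min\{\epsilon,\eta/4\}$. For the lower bound, note that the mechanism is $\eta'$-truthful for $\eta'=\min\{\eta,4\epsilon\}$. Put $N=\min\{n,\lfloor1/(8C\eta')\rfloor\}$. If $N<n_0$, the bound $E=\Omega(1)$ suffices. Otherwise use the rule for $N$ agents and ignore the rest. Then~\eqref{eq:dp}, with $N$ and $\eta'$ in place of $n$ and $\eta$, gives $1/4\le C\phi(E/N)+1/8$. Hence $E=\Omega(N)$.
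\end{proof}

The upper bound in part 2 holds for every rule. In the worst case, then, knowing that the rule is strategyproof improves the error by at most a constant factor.

\begin{note}
Give each agent a reaction in $\{0,1\}$. Let her utility be $u_i/2$, minus $1/2$ if her reaction differs from her type. If reactions can be restricted and privacy valuations are bounded, the construction of~\cite{NOS12} approximates $F$ with error $o(n)$. If reactions are free, every agent matches her type and we are back in Example~\ref{ex:towns}. Every privacy-aware mechanism with $\epsilon=O(1)$ then has error $\Omega(n)$, even with payments.
\end{note}

\subsection{Example: Social Welfare without Payments}

Finally, we take the objective to be the social welfare $\sum_iu_i(t_i,s)$. The \emph{welfare loss} of a mechanism is its largest expected shortfall from the optimum over all profiles. With payments the exponential mechanism is truthful~\cite{HK12}, so a conflict can arise only without them.

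Fix $\epsilon\in(0,1]$. We use the towns and blocks of Section~\ref{sec:rule}, now with $k=\lfloor\epsilon r/10\rfloor$ targets. We make the labels part of the alternative, so that the scores become welfare.

\begin{example}\label{ex:welfare}
Each name $o_{z,d}$ has two labels with the same set: an \emph{off} label with the usual price, and an \emph{on} label whose price is higher by $d-\frac12$. An alternative consists of one label in each of the six blocks and a town $j\in\Gamma(\mu)$, where $\mu$ is the triple of messages given by the labels. We exclude $j=2$ when $\mu$ is the probe of some $o_{z,d}$ and its off label is chosen. The utilities are as follows.
\begin{itemize}
\item A resident of town $1$, $2$, or $3$ of type $0$ gets $1$ if she belongs to the set of her block's label. One of type $1$ gets $1/(4n)$ if her town is chosen. Otherwise they get $0$.
\item Target $i$ gets $1$ if the on label of some $o_{z,d}$ with $z_i\ne a_i$ is chosen, and $0$ otherwise.
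\item The remaining agents, at least $7L$ in number, have one type each. They share equally the total price of the labels, which is at most $6L+k\le7L$.
\end{itemize}
\end{example}

Define the score of an on label as the score of the matching off label plus $\dist(a,z)-d+\frac12$. This correction lies in $[-k,k]$. The welfare of an alternative is then the sum of its six scores plus a term in $[0,\frac14]$.

\begin{theorem}\label{thm:welfare}
For every fixed $\epsilon\in(0,1]$ and all large $n$, Example~\ref{ex:welfare} has at most two types per agent and satisfies the following.
\begin{enumerate}
\item A strategyproof mechanism has welfare loss at most $1/4$.
\item The $\epsilon$-private exponential mechanism has welfare loss $O(1/\epsilon)$.
\item For every constant $\epsilon'$, every $(\epsilon',\frac12)$-private mechanism that is truthful without payments has welfare loss $\Omega(n)$, where the constant depends on $\epsilon$ and $\epsilon'$.
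\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that a label of a name $x$ scores within $r$ of the best in its block. Comparing it with $\top$ and $\bot$, and using $k\le r$, gives
\begin{equation}\label{eq:near}
|Z\triangle Z_x|\le10r.
\end{equation}

\paragraph{Truthfulness alone}
Elect the label of highest score in each block, breaking ties in a fixed order, and choose the town $G_a(\mu)$. An off label of $o_{z,d}$ is elected only if $\dist(a,z)<d$, so by~\eqref{eq:unary} this alternative is feasible. Its welfare is within $1/4$ of the optimum.

A lie by a target or by a resident of type $0$ lowers the score of every label she likes and lowers no other score. It therefore cannot make such a label win. For residents of type $1$ the proof of Claim~\ref{clm:sp} applies, since by~\eqref{eq:near} one report still cannot change one winning name into another.

\paragraph{Privacy alone}
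Welfare has sensitivity $1$. By~\eqref{eq:near}, at most four labels in each block score within $r$ of the best. Let $S'$ be the set of alternatives that use only such labels. Then $|S'|=O(1)$, and every other alternative loses at least $r-1$. We have $|S|=O(k^32^{3k})\le e^{3k}$, so the outcome falls outside $S'$ with probability at most $e^{3k-\epsilon(r-1)/2}=e^{-\Omega(n)}$. Lemma~\ref{lem:exp} now gives part 2.

\paragraph{Both together}
Let $M$ be truthful without payments and have welfare loss $E$. We may assume $E\le n/4$. Fix $a$, and let $p_j(\mu)$ be the probability that $M(t(\mu,a))$ chooses town $j$. The incentive constraints of type $1$, together with (P1), give property (i) exactly. By (P2), an alternative whose messages differ from $\mu$ loses at least $3r-k-\frac14\ge r$. All other alternatives choose a town in $\Gamma(\mu)$. Hence $p$ is $(E/r)$-consistent.

At the probe of $o_{a,d}$, choosing town $2$ requires either different messages, which lose at least $r\ge d$, or the on label, which loses at least $d-\frac34\ge d/4$. So $q(o_{a,d})\le4E/d$. By Claim~\ref{clm:count} and~\eqref{eq:harmonic},
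$$\frac1k\sum_{i=1}^k|q(X_{i,1})-a_i|\le\frac nk\,\phi(4E/n)+O(E/r).$$
If $M$ is $(\epsilon',\frac12)$-private, then by Lemma~\ref{lem:guess} the average of the left side over $a$ is at least $1/(2+2e^{\epsilon'})$. Since $k,r=\Omega(n)$, we get $E=\Omega(n)$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:guess}}
\begin{proof}
Let $x=M(t)(S')$ and $y=M(t')(S\setminus S')$. Privacy gives $1-y\le e^\epsilon x+\delta$ and $1-x\le e^\epsilon y+\delta$. Add the two inequalities.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exp}}
\begin{proof}
Changing one report changes each weight, and the sum of the weights, by a factor of at most $e^{\epsilon/2}$. This gives privacy. Let $P$ be the distribution conditioned on $S'$, and let $D(s)=\max_{s'}f(t,s')-f(t,s)$. Comparison with a maximizer gives $P(s)\le e^{-\epsilon D(s)/2}$. Hence $\Ex_P[D]$ is at most $2/\epsilon$ times the entropy of $P$, and this entropy is at most $\ln|S'|$.
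\end{proof}

\subsection{The Upper Bound in Theorem~\ref{thm:median}}
\begin{proof}
A constant mechanism has error at most $n$. For the other bound, follow~\cite{CCKMV13}. Independently for each $s$, add $c_s\ge0$ fictitious peaks at $s$, with $\Pr[c_s=j]\propto e^{-\epsilon j/2}$, and output the lower median. This is universally truthful.

The output is $s$ exactly when the numbers of peaks satisfy $\#(\le s)\ge\#(>s)$ and $\#(\ge s)>\#(<s)$. One report changes each difference by at most $2$, so adding $2$ to $c_s$ restores both inequalities. This map on the noise is injective and multiplies probabilities by $e^{-\epsilon}$, which proves privacy. Moving at most $(1+\sum_sc_s)/2$ real peaks to the output makes it the true median. The error is therefore at most $\frac12+m/\epsilon$.
\end{proof}

\end{document}
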